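\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Smooth stabilizers of measures on the torus by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of A.~Brown's theorems on the diffeomorphisms that preserve an
invariant measure of an Anosov map of the $2$-torus: under his hypotheses they form a group
which is cyclic modulo its zero-entropy elements, and virtually cyclic in the case of
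equilibrium states. Counting arguments replace Pesin theory, the dimension theory of
hyperbolic measures, and the product structure of equilibrium states. They also extend the
first theorem to $C^1$ diffeomorphisms.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Ergodic theory usually starts from a map and looks for its invariant measures. One may also
start from the measure.
\begin{quote}\it
Which diffeomorphisms preserve a given singular measure of full support?
\end{quote}
Brown \cite{Br} showed that for many measures invariant under an Anosov diffeomorphism of
$\T^2$ there are essentially none besides the powers of that diffeomorphism. Hochman
\cite{Ho} studied a similar question in dimension one. Brown and Rodriguez Hertz
\cite[Theorem 5.4]{BRH} later obtained further virtually cyclic stabilizers on $\T^2$, in the
$C^2$ category, as an application of their rigidity theory for stationary measures. The
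purpose of this note is to prove all three theorems of \cite{Br} using only the classical
theory of Anosov maps and basic properties of entropy.

\subsection{Notation and definitions}
Throughout, $a$ is a $C^\theta$ Anosov diffeomorphism of $\T^2=\R^2/\Z^2$, where $\theta>1$.
Its invariant line fields are $E^s,E^u$, and they are tangent to foliations $\F^s,\F^u$.
Measures are Borel probability measures. For $\sigma\in\{s,u\}$, $n\in\Z$ and an $a$-ergodic
measure $\mu$, put
\[
J^\sigma_n(x)=\|Da^n|_{E^\sigma(x)}\|,\qquad \lambda^\sigma_\mu=\int\log J^\sigma_1\,d\mu .
\]
Thus $\lambda^s_\mu<0<\lambda^u_\mu$ are the Lyapunov exponents of $\mu$.

The \emph{pressure} $P(\phi)$ of a H\"older function $\phi$ is the maximum of
$h_\mu(a)+\int\phi\,d\mu$ over $a$-invariant measures. It is attained at exactly one measure,
the \emph{equilibrium state} of $\phi$, which is ergodic, fully supported and of positive
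entropy \cite{Bo}. The potentials $-\log J^u_1$, $-\log J^s_{-1}$ and $0$ give the
\emph{forwards SRB measure}, the \emph{backwards SRB measure} and the \emph{measure of maximal
entropy}. Replacing $a$ by $a^{-1}$ keeps the equilibrium states, exchanges the two SRB
measures, and changes the sign of $\lambda^u_\mu+\lambda^s_\mu$.

We denote the group of $\mu$-preserving $C^r$ diffeomorphisms by $\Diff^r(\T^2;\mu)$, and the
spectral radius of the action of a homeomorphism $g$ on $H_1(\T^2;\R)$ by $\rho(g)$.

\subsection{Statement of results}

\begin{thm}\label{thm:A}
Let $\mu$ be a fully supported $a$-ergodic measure with $h_\mu(a)>0$ and
$\lambda^u_\mu+\lambda^s_\mu\ne0$, and let $r\ge1$. Then every $g\in\Diff^r(\T^2;\mu)$
satisfies
\begin{equation}\label{eq:main}
h_\mu(g)=\frac{\log\rho(g)}{\log\rho(a)}\,h_\mu(a).
\end{equation}
The elements of zero entropy form a normal subgroup $N$. If $N\neq\Diff^r(\T^2;\mu)$, the
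action on homology induces an isomorphism $\Diff^r(\T^2;\mu)/N\cong\Z$.
\end{thm}

\begin{thm}\label{thm:B}
Let $\mu$ be the equilibrium state of a H\"older function. Suppose that
$\lambda^u_\mu+\lambda^s_\mu\ne0$, and that $\mu$ differs from both SRB measures and from the
measure of maximal entropy. Then for each $r\ge1$ there is an integer $m\ge0$ such that
$\langle a^m\rangle$ is a subgroup of finite index in $\Diff^r(\T^2;\mu)$.
\end{thm}

\begin{thm}\label{thm:C}
Let $\mu,\nu$ be fully supported $a$-ergodic measures of positive entropy with
$\lambda^u_\nu+\lambda^s_\nu<0<\lambda^u_\mu+\lambda^s_\mu$. Then the conclusion of
Theorem~\ref{thm:B} holds for $\Diff^r(\T^2;\mu)\cap\Diff^r(\T^2;\nu)$.
\end{thm}

In the last two theorems one can take $m=1$ if $r\le\theta$. In \cite{Br},
Theorem~\ref{thm:A} is stated for $r>1$ and without the formula \eqref{eq:main}.

We keep Brown's plan: show that a $\mu$-preserving map $g$ preserves one or both foliations
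of $a$, and then pass to the linear model. The three main steps are done differently.
\begin{enumerate}
\item For the foliation with the slower exponent, \cite{Br} uses the dimension theorems of
Ledrappier--Young \cite{LY} and Barreira--Pesin--Schmeling \cite{BPS}. We intersect a cover by
Bowen balls with its preimage under $g$ and count the pieces.
\item For the other foliation, \cite{Br} uses the product structure of an equilibrium state
and the transformation rules of its leafwise measures. We use the Gibbs inequality to compare
the masses of two boxes.
\item To compute $h_\mu(g)$, \cite{Br} applies Pesin theory and the Ledrappier--Young formula
to $g$, which is why $r>1$ is needed there. We compute directly the entropy of any
homeomorphism preserving an irrational linear foliation.
\end{enumerate}
Claim~\ref{clm:affine} and the finiteness argument in Section~\ref{sec:BC} come from
\cite{Br}; their short proofs are included. Other borrowed ideas are credited where they occur.

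\section{Preliminaries}

Everything in this section is standard. We write $X\lesssim Y$ if $X\le CY$ for a constant $C$
independent of the points, times and scales involved, and $X\asymp Y$ if
$X\lesssim Y\lesssim X$.

\subsection{The invariant foliations}\label{sec:fol}
By the Franks--Manning theorem \cite{Ma}, there is a homeomorphism $\psi$ of $\T^2$ such that
$\psi a\psi^{-1}$ is the automorphism $L_A$ induced by a hyperbolic matrix
$A\in\mathrm{GL}(2,\Z)$. It carries $\F^s$ and $\F^u$ to the linear foliations parallel to the
eigenlines of $A$. These lines are irrational, so every leaf is dense.

The functions $\log J^\sigma_1$ are H\"older, and in dimension two both foliations are $C^1$
(see \cite{PR} and \cite[Theorem 6.1]{PSW}). Hence $\T^2$ is covered by finitely many $C^1$
charts $(\xi,\eta)$ in which the local stable leaves are the level curves of $\xi$ and the
local unstable leaves are those of $\eta$.

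Fix a small $\epsilon_0>0$. When $d(x,y)\le\epsilon_0$, let $d^u(x,y)$ be the length of the
short unstable arc from $x$ to the local stable leaf of $y$. Define $d^s(x,y)$ by exchanging
the two foliations. In the charts,
\begin{equation}\label{eq:chart}
d^u(x,y)\asymp|\xi(x)-\xi(y)|,\qquad d^s(x,y)\asymp|\eta(x)-\eta(y)|,\qquad d\asymp d^u+d^s.
\end{equation}

Suppose a $C^1$ diffeomorphism $g$ does not preserve $\F^u$. Then $Dg\,E^u(z)\ne E^u(gz)$ for
some $z$. Take charts $(\xi,\eta)$ at $z$ and $(\xi',\eta')$ at $gz$. By the inverse function
theorem,
\begin{equation}\label{eq:trans}
(\eta,\ \eta'\circ g)\ \text{ is a $C^1$ coordinate system near } z.
\end{equation}
The same holds for $\F^s$, with $\xi$ in place of $\eta$.

\subsection{Bowen balls}
For integers $m,n\ge0$ and real $p,q>0$, define Bowen balls and boxes by
\begin{align*}
B_\epsilon(x;m,n)&=\{y: d(a^ix,a^iy)\le\epsilon\text{ for }-m\le i\le n\},\\
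R(x;p,q)&=\{y: d(x,y)\le\epsilon_0,\ d^u(x,y)\le p,\ d^s(x,y)\le q\}.
\end{align*}

\begin{claim}\label{clm:box}
For each small $\epsilon>0$ there is $C$ such that, for all $x$, $m$ and $n$,
\[
R\Big(x;\frac{C^{-1}}{J^u_n(x)},\frac{C^{-1}}{J^s_{-m}(x)}\Big)\subset B_\epsilon(x;m,n)
\subset R\Big(x;\frac{C}{J^u_n(x)},\frac{C}{J^s_{-m}(x)}\Big).
\]
\end{claim}

\begin{proof}
Suppose the orbits of $x$ and $y$ stay $\epsilon_0$-close between times $0$ and $i\in\Z$. Then
$a^i$ maps the arc defining $d^\sigma(x,y)$ onto the arc defining $d^\sigma(a^ix,a^iy)$. The
lengths of the intermediate arcs decay geometrically from one end of this time interval, and
$\log J_1^\sigma$ is H\"older. So distortion is bounded:
\[
d^\sigma(a^ix,a^iy)\asymp J^\sigma_i(x)\,d^\sigma(x,y).
\]
The cases $(\sigma,i)=(u,n)$ and $(s,-m)$ give the second inclusion.

For $-m\le i\le n$ we have $J^u_i\lesssim J^u_n$ and $J^s_i\lesssim J^s_{-m}$. Thus if $C$ is
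large and $y$ lies in the first box, the two orbits are $\epsilon$-close in this range for as
long as they are $\epsilon_0$-close. For small $\epsilon$, the maps $a^{\pm1}$ send
$\epsilon$-close points to $\epsilon_0$-close points. Induction on $|i|$ gives the first
inclusion.
\end{proof}

\subsection{Entropy and equilibrium states}
We use the following three facts, in which $\epsilon$ is any small fixed number.

\smallskip
\noindent\emph{Katok's formula} \cite[Theorem 1.1]{Ka}. Let $\mu$ be $a$-ergodic and
$0<\tau<1$. The least number of balls $B_\epsilon(\,\cdot\,;m,n)$ whose union has measure at
least $\tau$ is
\begin{equation}\label{eq:katok}
\exp\big((m+n)h_\mu(a)+o(m+n)\big).
\end{equation}
The usual statement has $m=0$ and a final limit $\epsilon\to0$. Invariance of $\mu$ allows
any $m$. The limit is unnecessary because, by Claim~\ref{clm:box}, a change of $\epsilon$ is
absorbed by a bounded change of $m$ and $n$.

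\smallskip
\noindent\emph{The Gibbs inequality} \cite[\S20.3]{KH}. The equilibrium state $\mu$ of a
H\"older function $\phi$ with $P(\phi)=0$ satisfies, at every point $x$,
\begin{equation}\label{eq:gibbs}
\mu\big(B_\epsilon(x;m,n)\big)\asymp\exp\sum_{i=-m}^n\phi(a^ix).
\end{equation}

\smallskip
\noindent\emph{The pressure of $-\log J^u_1$ is zero} \cite[Chapter 4]{Bo}. (By
Claim~\ref{clm:box}, the area of $B_\epsilon(x;0,n)$ is $\asymp1/J^u_n(x)$; sum over a maximal
separated set.) By uniqueness of equilibrium states, an ergodic $\mu$ therefore satisfies
\begin{equation}\label{eq:srb}
h_\mu(a)\le\lambda^u_\mu,\quad\text{with equality exactly when $\mu$ is the forwards SRB measure.}
\end{equation}

\section{Invariance of the foliations}

\subsection{The slow foliation}
Most of the mass of $\mu$ lies in about $e^{nh_\mu(a)}$ thin strips along $\F^u$. If $g$ did
not preserve $\F^u$, these strips would cross their preimages in about $e^{2nh_\mu(a)}$ small
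squares. When $\F^u$ has the slower exponent, this is too few squares to carry a fixed amount
of mass. The comparison of squares with two-sided Bowen balls is the one behind Young's
dimension formula \cite{Yo}.

\begin{prop}\label{prop:slow}
Let $\mu$ be a fully supported $a$-ergodic measure with $h_\mu(a)>0$ and
$\lambda^u_\mu+\lambda^s_\mu<0$. Then every $g\in\Diff^1(\T^2;\mu)$ preserves $\F^u$.
\end{prop}

\begin{proof}
Write $h=h_\mu(a)$, $\alpha=\lambda^u_\mu$ and $\beta=-\lambda^s_\mu$, so that $\beta>\alpha$.
Suppose $g$ does not preserve $\F^u$. By \eqref{eq:chart} and \eqref{eq:trans}, there is a
nonempty open set $V$ such that
\begin{equation}\label{eq:cross}
d(x,y)\lesssim d^s(x,y)+d^s(gx,gy)\qquad(x,y\in V).
\end{equation}
Put $\tau=\mu(V)/5>0$. The theorems of Birkhoff and Egorov give a set $Z$ with
$\mu(Z)\ge1-\tau$ on which, uniformly,
\[
J^u_n=e^{\alpha n+o(n)},\qquad J^s_{-n}=e^{\beta n+o(n)}.
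\]
By \eqref{eq:katok}, some union $X_n$ of $e^{hn+o(n)}$ balls $B_{\epsilon/2}(\,\cdot\,;n,0)$
has measure at least $1-\tau$. Since $g$ preserves $\mu$, the set
\[
Y_n=V\cap(Z\cap X_n)\cap g^{-1}(Z\cap X_n)
\]
has measure at least $\tau$. It is covered by the $e^{2hn+o(n)}$ pieces
$Y_n\cap B\cap g^{-1}B'$, where $B$ and $B'$ run over the chosen balls.

Let $x,y$ lie in one piece. Then $y\in B_\epsilon(x;n,0)$, $gy\in B_\epsilon(gx;n,0)$ and
$x,gx\in Z$. Claim~\ref{clm:box} and \eqref{eq:cross} give
\[
d(x,y)\le e^{-\beta n+o(n)}.
\]
Choose $0<b<1$ and $0<c<\beta/\alpha$ with $b+c>2$. Since $b\beta<\beta$ and $c\alpha<\beta$,
Claim~\ref{clm:box} shows that $y\in B_\epsilon(x;\fl{bn},\fl{cn})$ once $n$ is large. Hence
$Y_n$ is covered by $e^{2hn+o(n)}$ balls of this kind. Now \eqref{eq:katok} gives
$(b+c)h\le2h$, which contradicts $h>0$.
\end{proof}

\subsection{The fast foliation for equilibrium states}
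As in \cite{Br}, we use a pointwise dimension along $\F^u$ which is $g$-invariant and constant
on stable leaves. Here it is read off from two boxes, and evaluated as a ratio of Birkhoff
averages in the manner of multifractal analysis \cite{PW}.

\begin{prop}\label{prop:fast}
Let $\mu$ be the equilibrium state of a H\"older function $\phi$, and suppose $\mu$ is not the
forwards SRB measure. If $g\in\Diff^1(\T^2;\mu)$ preserves $\F^u$, then it preserves $\F^s$.
\end{prop}

\begin{proof}
Subtract a constant from $\phi$ so that $P(\phi)=0$. For small $p,q>0$, let $n=n(x,p)$ and
$m=m(x,q)$ be the least positive integers with $J^u_n(x)\ge1/p$ and $J^s_{-m}(x)\ge1/q$. By
Claim~\ref{clm:box}, the box $R(x;p,q)$ lies between $B_\epsilon(x;m+k,n+k)$ and
$B_\epsilon(x;m-k,n-k)$ for a constant $k$. So \eqref{eq:gibbs} gives
\begin{equation}\label{eq:boxmass}
\mu\big(R(x;p,q)\big)\asymp\exp\sum_{i=-m(x,q)}^{n(x,p)}\phi(a^ix).
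\end{equation}
Multiplying $p$ and $q$ by a constant changes $n$ and $m$ by bounded amounts, and hence
changes this mass by a bounded factor.

Because $g$ preserves $\F^u$, in charts $\eta'\circ g$ is a $C^1$ function of $\eta$. Thus
$d^s(gx,gy)\lesssim d^s(x,y)$ for nearby $x,y$. Also $d^u(gx,gy)\lesssim d(x,y)$. It follows
that $gR(x;p,q)\subset R(gx;Cp,Cq)$ whenever $q\le p\le p_0$, for suitable constants $C$ and
$p_0$. Taking measures, and arguing likewise with $g^{-1}$, we get
\[
\mu\big(R(gx;p,q)\big)\asymp\mu\big(R(x;p,q)\big)\qquad(q\le p\le p_0).
\]
Therefore the function
\[
\Delta(x)=\limsup_{q\to0}\frac1{\log q}\,\log\frac{\mu(R(x;q,q))}{\mu(R(x;p_0,q))}
\]
satisfies $\Delta(gx)=\Delta(x)$ for every $x$.

When \eqref{eq:boxmass} is inserted in this quotient, the terms with $i<0$ cancel. Moreover
$n(x,p_0)$ is bounded, and $\log q=-\log J^u_{n(x,q)}(x)+O(1)$. So if the forward orbit of $x$
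equidistributes for an ergodic measure $\omega$, then
\[
\Delta(x)=-\frac1{\lambda^u_\omega}\int\phi\,d\omega .
\]
For each $\omega$ such points exist, and they fill whole stable leaves. For $\omega=\mu$ the
value is $h_\mu(a)/\lambda^u_\mu$, which is less than $1$ by \eqref{eq:srb}. For the forwards
SRB measure $\omega$ it is at least $h_\omega(a)/\lambda^u_\omega=1$, since $P(\phi)=0$. We
thus have stable leaves $W$ and $W'$ with $\Delta<1$ on $W$ and $\Delta\ge1$ on $W'$. By
invariance of $\Delta$, the dense curves $W$ and $g^{-1}W'$ are disjoint.

If $g$ did not preserve $\F^s$, then \eqref{eq:trans} would give a coordinate rectangle whose
vertical segments lie in leaves of $\F^s$ and whose horizontal segments lie in leaves of
$g^{-1}\F^s$. Being dense, $W$ would contain a full vertical segment and $g^{-1}W'$ a full
horizontal one. These would meet, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

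Let $E\subset\R^2$ be a line of irrational slope through $0$, and let $\ell$ be a linear
functional with kernel $E$. Let $\cG$ be the group of homeomorphisms of $\T^2$ preserving the
linear foliation parallel to $E$. Given $f\in\cG$, let $F\colon\R^2\to\R^2$ be a lift and
$M\in\mathrm{GL}(2,\Z)$ the action on homology. Then $F$ permutes the lines parallel to $E$,
and $F-M$ is $\Z^2$-periodic, hence bounded.

\begin{claim}\label{clm:affine}
There is a homomorphism $\chi\colon\cG\to\R^*$ such that $\ell\circ M=\chi(f)\ell$ and
$\ell\circ F-\chi(f)\ell$ is constant. Its image is discrete, and
$\big|\log|\chi(f)|\big|=\log\rho(f)$. If $\chi(f)=1$ then $M=I$.
\end{claim}

\begin{proof}
Since $\ell\circ F$ is constant on $E$, the functional $\ell\circ M$ is bounded on $E$, and so
it is a multiple $\chi(f)\ell$ of $\ell$. Clearly $\chi$ is a homomorphism. The function
$\ell\circ F-\chi(f)\ell=\ell\circ(F-M)$ descends to a continuous function on $\T^2$. It is
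constant on a dense leaf, hence constant.

The eigenvalues of $M$ are $\chi(f)$ and $\pm1/\chi(f)$, the latter being the eigenvalue on
$E$. This gives the formula for $\rho(f)$. Their sum is an integer, so $\chi$ takes finitely
many values in any compact subset of $\R^*$. The last assertion holds because $\ell$ is
injective on $\Z^2$.
\end{proof}

Identify $\T^2$ with $[0,1)^2$. Then $\ell$ becomes a bounded function on $\T^2$, and
$f(x)=F(x)-\fl{F(x)}$, with integer parts taken in each coordinate. For $t\ge1$, let $\cQ_t$ be
the finite partition of $\T^2$ by the value of $\fl{t\ell}$. These partitions do not depend on
$f$, but they determine its entropy.

\begin{prop}\label{prop:ent}
Let $f\in\cG$ preserve a measure $\omega$, and suppose $\kappa=|\chi(f)|\ge1$. Then
\[
h_\omega(f)=\lim_{n\to\infty}\frac1nH_\omega(\cQ_{\kappa^n}).
\]
\end{prop}

The reason is that $f$ is monotone along leaves and so creates no entropy in that direction,
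just as for a circle homeomorphism. The use of blocks below is modelled on Bowen's estimate
for the entropy of an extension \cite[Theorem 17]{Bo71}.

\begin{proof}
Write $H=H_\omega$. Fix an integer $k\ge1$. Let $\cP$ be the finite partition of $[0,1)^2$ by
the values of $\fl{kx}$ and $\fl{F(x)}$, and put $\cP_n=\bigvee_{0\le i<n}f^{-i}\cP$. The
diameter of $\cP$ tends to $0$ as $k\to\infty$, so $h_\omega(f,\cP)\to h_\omega(f)$
\cite[Theorem 8.3]{Wa}. It therefore suffices to prove the formula for
$h_\omega(f,\cP)=\lim\frac1nH(\cP_n)$.

By Claim~\ref{clm:affine}, $\ell\circ f-\chi(f)\ell$ is constant on each atom of $\cP$. By
induction,
\begin{equation}\label{eq:digits}
\ell\circ f^j-\chi(f)^j\ell\quad\text{is constant on each atom of }\cP_j .
\end{equation}
As $\ell\circ f^n$ is bounded uniformly in $n$, each atom of $\cP_n$ meets a bounded number of
atoms of $\cQ_{\kappa^n}$. Hence
\begin{equation}\label{eq:lower}
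H(\cQ_{\kappa^n})\le H(\cP_n)+O(1).
\end{equation}

For the opposite bound, consider a level set $S$ of $\ell$ in $[0,1)^2$. It is a segment
parallel to $E$. Since $M$ does not expand $E$ and $F-M$ is bounded, the segment $F^i(S)$ has
length $O(i+1)$. Both coordinates of $F^i$ are monotone along $S$, so $\fl{kF^i}$ changes value
$O(i+1)$ times along $S$. The vectors $\fl{kF^ix}$, $0\le i\le m$, determine the atom of
$\cP_m$ containing $x$. Indeed they determine the vectors $\fl{F^ix}$, and
\[
\fl{kf^ix}=\fl{kF^ix}-k\fl{F^ix},\qquad \fl{F(f^ix)}=\fl{F^{i+1}x}-M\fl{F^ix}.
\]
Thus $S$ meets at most $Cm^2$ atoms of $\cP_m$, where $C$ is independent of $S$ and of
$m\ge1$. Consequently $H(\cP_m\mid\ell)\le\log(Cm^2)$.

Fix $m$. The partitions $\cQ_1,\cQ_2,\cQ_4,\dots$ increase to the $\sigma$-algebra generated by
$\ell$. By martingale convergence \cite[Theorem 4.7]{Wa}, there is an integer $t$ with
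\[
H(\cP_m\mid\cQ_t)\le\log(2Cm^2).
\]
Let $0\le j<n$. By \eqref{eq:digits}, the function $\ell\circ f^j$ varies by at most $1/t$ on
an atom of $\cP_j\vee\cQ_{t\kappa^n}$. Such an atom therefore meets at most two atoms of
$f^{-j}\cQ_t$, and invariance of $\omega$ gives
\[
H(f^{-j}\cP_m\mid\cP_j\vee\cQ_{t\kappa^n})\le\log2+H(\cP_m\mid\cQ_t)\le\log(4Cm^2).
\]
Sum over the multiples $j$ of $m$ in $[0,n)$. By the chain rule, and because each atom of
$\cQ_{\kappa^n}$ is a union of at most $t$ atoms of $\cQ_{t\kappa^n}$,
\begin{equation}\label{eq:upper}
H(\cP_n)\le H(\cQ_{\kappa^n})+\log t+\lceil n/m\rceil\log(4Cm^2).
\end{equation}
Divide \eqref{eq:lower} and \eqref{eq:upper} by $n$, let $n\to\infty$, and then let
$m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
After inverting $a$ if needed, $\lambda^u_\mu+\lambda^s_\mu<0$. Let $E$ be the unstable
eigenline of $A$ and put $\omega=\psi_*\mu$. By Proposition~\ref{prop:slow}, each
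$g\in\Diff^r(\T^2;\mu)$ gives an element $\psi g\psi^{-1}$ of $\cG$ preserving $\omega$. We
abbreviate $\chi(\psi g\psi^{-1})$ to $\chi(g)$.

Proposition~\ref{prop:ent}, applied to $L_A^{-1}$, says that
$\frac1nH_\omega(\cQ_{\rho(a)^n})\to h_\mu(a)$. Changing $t$ by a bounded factor changes
$H_\omega(\cQ_t)$ by a bounded amount, so
\[
\lim_{t\to\infty}\frac{H_\omega(\cQ_t)}{\log t}=D,\qquad\text{where }\
D=\frac{h_\mu(a)}{\log\rho(a)}>0 .
\]
Now apply the proposition to whichever of $\psi g^{\pm1}\psi^{-1}$ has $|\chi|\ge1$. We obtain
\[
h_\mu(g)=D\,\big|\log|\chi(g)|\big|=D\log\rho(g),
\]
which is \eqref{eq:main}. In particular $N$ is the kernel of the homomorphism
$g\mapsto\log|\chi(g)|$. By Claim~\ref{clm:affine} its image is a discrete subgroup of $\R$,
and so is trivial or infinite cyclic.
\end{proof}

\section{Proof of Theorems \ref{thm:B} and \ref{thm:C}}\label{sec:BC}

Let $\Gamma^r$ be the group in either theorem. Every element of $\Gamma^1$ preserves both
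$\F^u$ and $\F^s$. For Theorem~\ref{thm:B}, we may assume $\lambda^u_\mu+\lambda^s_\mu<0$ and
apply Propositions~\ref{prop:slow} and~\ref{prop:fast} in turn. For Theorem~\ref{thm:C}, we
apply Proposition~\ref{prop:slow} to $(a,\nu)$ and to $(a^{-1},\mu)$. In both cases $\Gamma^1$
preserves an $a$-invariant measure $\mu_0$ other than the measure of maximal entropy; in
Theorem~\ref{thm:C} this is because $\mu\ne\nu$. Define $\chi\colon\Gamma^1\to\R^*$ as in
Section~\ref{sec:A}, using the unstable eigenline of $A$.

We check that $\ker\chi$ is finite. If $\chi(g)=1$, then $\psi g\psi^{-1}$ acts trivially on
homology. Claim~\ref{clm:affine}, applied to each of the two eigenlines of $A$, then shows
that $\psi g\psi^{-1}$ is a translation. The translations preserving $\psi_*\mu_0$ form a
closed $L_A$-invariant subgroup $K$ of $\T^2$. If $K=\T^2$, then $\psi_*\mu_0$ is Haar measure
and $\mu_0$ has maximal entropy, which was excluded. If $\dim K=1$, then the identity component
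of $K$ gives a rational eigenline of $A$, which is impossible. So $K$ is finite, and hence so
is $\ker\chi$.

The image of $\chi$ is a discrete subgroup of $\R^*$ and $|\chi(a)|\ne1$, so
$\langle\chi(a)\rangle$ has finite index in it. Therefore $\langle a\rangle$ has finite index
in $\Gamma^1$. For any $r\ge1$ it follows that $\langle a\rangle\cap\Gamma^r$ has finite index
in $\Gamma^r$. This intersection is $\langle a^m\rangle$ for some $m\ge0$, with $m=1$ when
$r\le\theta$. \qed

\end{document}
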